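\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}{Problem}
\newtheorem{definition}{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PF}{\mathit{PF}}
\newcommand{\FLO}{\mathit{FLO}}
\newcommand{\FVS}{\mathit{FVS}}
\newcommand{\VS}{\mathit{VS}}
\newcommand{\ZS}{\mathit{ZS}}

\begin{document}

\title{Computable embeddability in finite dimensional\\ vector spaces is $\Pi^1_1$-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

One way to classify the structures in a class is to embed the class in another
whose invariants are already understood.  Friedman and Stanley \cite{FS} studied
Borel embeddings of this kind.  Calvert, Cummins, Knight, and Miller \cite{CCKM}
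introduced an effective version, written $\leq_c$, in which the embedding is an
enumeration operator.  They found a strictly increasing sequence of three
classes, each classified by a single natural number: the finite prime fields
$\PF$, the finite linear orders $\FLO$, and the finite dimensional $\Q$-vector
spaces $\FVS$.

Their main general results \cite[Theorems 3.4 and 3.6]{CCKM} say which classes
lie below the first two.  For instance, $K\leq_c\FLO$ exactly when there is a
computable sequence $(\varphi_n)_{n\in\omega}$ of computable $\Sigma_1$ sentences
such that each member of $K$ satisfies a finite nonempty initial segment of the
sequence and no other $\varphi_n$, and non-isomorphic members satisfy different
segments.  They asked for a characterization of the classes below $\FVS$
\cite[Problem 3]{CCKM}.  Since dimension is described by $\Sigma_2$ sentences,
one might expect a similar answer, one level higher.

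\bigskip
\noindent
\textbf{Example}:  Consider structures with exactly one element of each label
$n\in\omega$, and possibly one more element with no label.  We can send the two
isomorphism types to spaces of dimensions $1$ and $2$.  Each element is given a
vector, which looks independent of a fixed basis vector for as long as no label
has appeared.  If the element receives label $n$, then its vector becomes a
suitable rational multiple of the basis vector.  Note that the number which
stands for the new vector depends on the number which stands for the unlabeled
element.

\bigskip

In the present paper, we answer the question by showing that no characterization
of the expected kind exists, at any level.  The property $K\leq_c\FVS$ is
$\Pi^1_1$-complete, and this holds already for classes consisting of the copies
of four computable structures.  More precisely, from a tree
$T\subseteq\omega^{<\omega}$ we compute four structures.  If $T$ is well-founded,
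then their class is computably embedded in $\FVS$, by an operator that does not
depend on $T$.  If $T$ has a path, then there is no embedding, even relative to
an oracle.  In both cases there is a \emph{Turing} computable embedding in
$\FVS$.  Thus, the obvious upper bound on the complexity of the property, read
off from its definition, is exact.

The construction elaborates on the example.  Our second structure is the first
one together with unlabeled elements $d_\sigma$, one for each minimal sequence
$\sigma$ that fails to dominate a node of $T$.  An embedding must obtain a new
vector from some of these.  If $T$ is well-founded, it can use the numbering of
the input to select a single $\sigma$.  The third and fourth structures force
every embedding, on suitably numbered inputs, to use some $\sigma$ with entries
as large as we please.  This is impossible if $T$ has a path.

The rest of this section fixes terminology and describes earlier work.
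Section~2 presents the four structures.  Section~3 builds the embedding for
well-founded trees, and Section~4 treats trees with a path.  Section~5 contains
the main theorem and its consequences, and Section~6 lists some questions that
remain.

\subsection{Conventions}

We keep the conventions of \cite{CCKM}.  A structure has a finite relational
language, and its universe may be any subset of $\omega$.  A class contains all
such copies of its members.  We write $D(\mathcal{A})$ for the atomic diagram of
$\mathcal{A}$.  A vector space has a sort of scalars, isomorphic to $\Q$, and a
sort of vectors, with the operations and constants treated as relations.  We
write $\VS$ for the class of all countable $\Q$-vector spaces.

A \emph{tree} is a nonempty subset of $\omega^{<\omega}$ closed under initial
segments.  We assume throughout that $\langle 0\rangle$ is not in the tree.  This
is harmless, since we may add $1$ to every entry of every node.  The set of
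well-founded trees is $\mathbf{\Pi}^1_1$-complete, and the set of indices of
well-founded computable trees is $m$-complete $\Pi^1_1$ (see \cite{Ke},
\cite{Ro}).

\subsection{Basic definitions}

An \emph{operator} is a set $\Phi$ of pairs $(\alpha,\varphi)$ with $\alpha$
finite.  Its value on a set $A$ is
$$\Phi(A)=\{\varphi : (\alpha,\varphi)\in\Phi\text{ for some }\alpha\subseteq A\}.$$
If $\Phi$ is computably enumerable (c.e.), it is an \emph{enumeration operator}.

\begin{definition}
An operator $\Phi$ is an \emph{embedding} of $K$ in $K'$ if it takes the diagram
of each $\mathcal{A}\in K$ to the diagram of a structure
$\Phi(\mathcal{A})\in K'$, and for $\mathcal{A},\mathcal{A}'\in K$ we have
$\mathcal{A}\cong\mathcal{A}'$ iff $\Phi(\mathcal{A})\cong\Phi(\mathcal{A}')$.
It is a \emph{computable embedding} if it is c.e., and then we write
$K\leq_c K'$.
\end{definition}

Arbitrary embeddings, in this sense, are the same as computable embeddings
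relative to some oracle.  If we replace the enumeration operator by a Turing
operator computing the characteristic function of the output diagram, we get
\emph{Turing computable embeddability}, written $\leq_{tc}$.

\subsection{Related results}

Knight, Miller, and Vanden Boom \cite{KMV} proved a Pull-back Theorem for
$\leq_{tc}$, and they described Turing computable embeddability in $\Q$-vector
spaces by means of computable $\Sigma_2$ sentences.  The relation $\leq_c$ is
strictly stronger than $\leq_{tc}$, as was shown by Greenberg and by Kalimullin
(see \cite{KMV}, \cite{Ka}).  Chisholm, Knight, and Miller \cite{CKM} separated
the two on models of strongly minimal theories.  Bazhenov, Ganchev, and Vatev
\cite{BGV} separated them on pairs of linear orders, and some of their operators
make use of the numbering of the input, as ours does.  Bazhenov, Fokina,
Rossegger, Soskova, and Vatev \cite{BFRSV} obtained a pull-back theorem for
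enumeration operators acting on positive diagrams.  They also discuss the search
for a dividing line between $\leq_c$ and $\leq_{tc}$.  Our result shows that
below $\FVS$ there is no Borel one.

Ruling out a characterization by proving completeness is an established method.
It was applied to computable categoricity in \cite{DKLLMT}, and recently to
relative decidability in \cite{HT}.  Our use of domination is suggested by
Marcone's work on better quasi-orders \cite{Ma} and by the work of
Todor\v{c}evi\'c and Vidny\'anszky on the shift graph \cite{TV}.  The proofs
below do not depend on the results of these papers.

\section{The examples}

\subsection{Systems}

It is convenient to work with positive information in an infinite language, and
to code it afterwards.  Fix a computable list of relation symbols.  A
\emph{fact} is an expression $R(a_1,\ldots,a_k)$, where $R$ is a $k$-ary symbol
and $a_1,\ldots,a_k\in\omega$.  A \emph{system} is a set of facts, and its
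\emph{elements} are the numbers that occur in them.  A \emph{copy} of a system is
its image under an injective renaming of the elements.  Embeddings of a class of
systems are defined as above, with the system itself as the input.  The next
lemma is a variant of the coding in \cite[Lemma 2.3]{CCKM}.

\begin{lem}
\label{coding}
There is a map $A\mapsto\widehat{A}$ from systems to structures for a fixed
finite relational language, with the following properties.
\begin{enumerate}
\item $\widehat{A}\cong\widehat{B}$ iff $B$ is a copy of $A$.
\item From an enumeration of an infinite system $A$, we can compute a copy of
$\widehat{A}$ with universe $\omega$.
\item Let $K$ be a class of systems closed under copies, and let $\widehat{K}$
be the class of copies of the structures $\widehat{A}$, for $A\in K$.  Then $K$
has an embedding in a class $K'$ iff $\widehat{K}$ does.  The same holds for
computable embeddings, and the translation of operators does not depend on $K$.
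\end{enumerate}
\end{lem}

\begin{proof}
Number the symbols effectively so that the number of each symbol is at least its
arity.  The finite language has unary relations $\mathit{First}$, $\mathit{Last}$
and binary relations $\mathit{Next}$, $\mathit{Arg}$.  Represent the element $a$
by $2a$.  For a fact $\rho=R(a_1,\ldots,a_k)$, where $R$ has number $n$, add the
points $w_j=2\langle\rho,j\rangle+1$, for $1\leq j\leq n$.  Put
$\mathit{First}(w_1)$, $\mathit{Last}(w_n)$, $\mathit{Next}(w_j,w_{j+1})$ for
$j<n$, and $\mathit{Arg}(w_j,2a_j)$ for $j\leq k$.  No other relations hold.

The diagram of $\widehat{A}$ is the union of the diagrams of $\widehat{\alpha}$,
for finite $\alpha\subseteq A$.  So one enumeration operator takes $A$ to
$D(\widehat{A})$.  Another takes the diagram of any copy of $\widehat{A}$ to a
copy of $A$, by searching for the finite paths just described.  This gives 1 and
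2, and composing with these two operators gives 3.
\end{proof}

\subsection{The boundary of a tree}

Say that $\sigma$ \emph{dominates} $\tau$ if they have the same length and
$\sigma(i)\geq\tau(i)$ for all $i<|\sigma|$.  Let $\partial T$ be the set of
$\sigma$ such that $\sigma$ dominates no node of $T$, but each proper initial
segment of $\sigma$ does dominate one.  This set is uniformly computable from
$T$.  It contains $\langle 0\rangle$, and its members are nonempty and pairwise
incomparable.

\begin{lem}
\label{tree}
If $T$ is well-founded, then each $g\in\omega^\omega$ has exactly one initial
segment in $\partial T$.  If $f$ is a path through $T$, then for each
$\sigma\in\partial T$ there is some $i<|\sigma|$ such that $\sigma(i)<f(i)$.
\end{lem}

\begin{proof}
The nodes of $T$ dominated by initial segments of $g$ form a finitely branching
subtree.  If $T$ is well-founded, this subtree is finite, by K\"onig's Lemma.
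The second statement says that $\sigma$ does not dominate the initial segment of
$f$ of the same length.
\end{proof}

\subsection{Four systems}

Fix a tree $T$.  We use unary symbols $V$, $P_n$, and $N_t$, binary symbols
$L_{t,j,k}$ and $L_{t,j,\sigma}$, and a symbol $R_\sigma$ of arity $|\sigma|+1$
for each nonempty sequence $\sigma$.  Here $n,j,k\in\omega$ and $t\in\omega^3$.
For a sequence $v=(v_k)_{k\in\omega}$, we abbreviate
$R_\sigma(v_0,\ldots,v_{|\sigma|-1},a)$ to $R_\sigma(v,a)$.

\bigskip
\noindent
\textbf{The systems $A_0$ and $A_1$}

\medskip
Let $e=(e_n)_{n\in\omega}$, $v=(v_k)_{k\in\omega}$, and
$d=(d_\sigma)_{\sigma\in\partial T}$ be families of numbers, all distinct.  Put
\begin{align*}
A_0(e,v) &= \{P_n(e_n),\ V(v_k),\ R_\sigma(v,e_n) :
n,k\in\omega,\ \sigma\in\partial T\},\\
A_1(e,v,d) &= A_0(e,v)\cup\{R_\sigma(v,d_\sigma):\sigma\in\partial T\}.
\end{align*}
We call $e$ the \emph{core}.  The one fact that holds of $d_\sigma$ also holds of
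every $e_n$.  Thus, no finite set of facts excludes the possibility that
$d_\sigma$ is a late member of the core.

\bigskip
\noindent
\textbf{Tests}

\medskip
Say that $\sigma$ is \emph{$i$-early} if $|\sigma|\leq i$ and all entries of
$\sigma$ are less than $i$.  There are finitely many $i$-early sequences, and
each sequence is $i$-early for all large $i$.  Say that $\sigma$ is
\emph{$(i,m)$-critical} if $|\sigma|>i$ and $\sigma(i)=m$.  The \emph{test} for
$(i,m)$ is the system
$$Z_{i,m}=\bigcup_{j\in\omega}A_1(e,v^j,d^j),$$
where $v^j_k$ is independent of $j$ if $k<i$, and $d^j_\sigma$ is independent of
$j$ if $\sigma$ is $i$-early.  These elements are \emph{shared}.  There are no
other coincidences among the elements.  We call $A_1(e,v^j,d^j)$ the $j$th
\emph{branch} of the test.  Its elements that are neither shared nor in the core
are \emph{private} to it.

For $t=(i,m,J)$, we obtain the \emph{truncated test} $Z_t$ from $Z_{i,m}$ by
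deleting the facts $R_\sigma(v^j,d^j_\sigma)$ such that $j\geq J$ and $\sigma$ is
$(i,m)$-critical.  These $d^j_\sigma$ are private, so they are not elements of
$Z_t$.  The branches with $j<J$ remain whole.

\bigskip
\noindent
\textbf{The system $A_2$}

\medskip
For each $t\in\omega^3$, take a copy of $Z_t$, called \emph{component $t$}.  The
components have the same core, and otherwise they are disjoint.  Add a new
element $s$, the \emph{root}.  For the elements $v^j_k$ and $d^j_\sigma$ of
component $t$, add the facts $L_{t,j,k}(s,v^j_k)$ and
$L_{t,j,\sigma}(s,d^j_\sigma)$.  The result is $A_2$.

\bigskip
\noindent
\textbf{The system $A_3$}

\medskip
Take all of the tests $Z_{i,m}$, with the same core, and otherwise disjoint.  For
each $t=(i,m,J)$, add a copy $A_2^t$ of $A_2$, again with the same core, whose
component $t$ is the subsystem $Z_t$ of $Z_{i,m}$.  All other elements of $A_2^t$
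are new, and they are different for different $t$.  Finally, add the facts
$N_t(s_t)$, where $s_t$ is the root of $A_2^t$.  The result is $A_3$.

\bigskip

Let $K_T$ be the class of copies of $A_0,A_1,A_2,A_3$.  We can enumerate the four
systems uniformly from $T$.  They are pairwise non-isomorphic.  Only $A_3$ has
$N$-facts, only $A_2$ and $A_3$ have $L$-facts, and only in $A_0$ does every
element satisfy $V$ or some $P_n$.

\begin{prop}
\label{turing}
For every tree $T$, we have $\widehat{K}_T\leq_{tc}\FVS$.
\end{prop}

\begin{proof}
Enumerate the system coded by the input, and build a vector space with universe
$\omega$ in stages.  Start with one basis vector $b$.  Add another when the first
$L$-fact appears, and another when the first $N$-fact appears.  Keep one more
basis vector for the earliest enumerated element not yet seen to satisfy $V$ or
any $P_n$.  If that element is later seen to satisfy one of these, make its
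vector a rational multiple of $b$, and begin again with a new vector.  A suitable
multiple exists, since only finitely many sentences have been decided.  The
resulting dimensions are $1,2,3,4$.
\end{proof}

\section{Well-founded trees}

In this section, $T$ is well-founded.  We build an enumeration operator that
embeds $K_T$ in $\FVS$.  Its output may not depend on the order in which the
facts arrive, so we must say exactly which number stands for each vector.

Let $\Lambda$ be the $\Q$-vector space with a basis consisting of the symbols
$\mathbf{1}$, $[a]$ for $a\in\omega$, and $[\tau,w]$, where $\tau$ is a finite
sequence of natural numbers, called a \emph{tag}, and $w$ is a finite sequence of
rationals.  Code the members of $\Lambda$ and the scalars by disjoint sets of
numbers.

\begin{definition}
A \emph{named space} is a finite dimensional vector space whose scalars are the
fixed codes and whose vectors are members of $\Lambda$, the zero vector being
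$0$.  Its operations need not be those of $\Lambda$.  It is presented by an
injective function from some $\Q^c$ to $\Lambda$.
\end{definition}

We write $\ell(a)$ for the named line $\{q[a]:q\in\Q\}$, with the obvious
operations.  If no symbol occurs in vectors of both $X$ and $Y$, then
$X\oplus Y$ is the direct sum in which $(x,y)$ is named by the member $x+y$ of
$\Lambda$.  It has $X$ and $Y$ as subspaces.

\begin{definition}
An element $a$ of a system is \emph{active} if the system contains a fact of the
form $R_\sigma(\sigma(0),\ldots,\sigma(|\sigma|-1),a)$.
\end{definition}

This depends on the numbers used as elements.  In $A_1(e,v,d)$, the only active
element outside the core is $d_\sigma$, where $\sigma$ is the initial segment of
the sequence of numbers $v$ that lies in $\partial T$ (Lemma \ref{tree}).

\subsection{The core}

\begin{lem}
\label{core}
For each core $e$ there is a named line $W_e$, uniformly computable from $e$, in
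which only the symbols $\mathbf{1}$ and $[e_n]$ occur.  There is an enumeration
operator $\Gamma_0$ such that if $A\in K_T$ has core $e$, then $\Gamma_0(A)$ is
the union of $D(W_e)$ and the diagrams $D(\ell(a)\oplus W_e)$, where $a$ ranges
over the active elements outside the core.
\end{lem}

\begin{proof}
We effectively choose finite sets $\{0,1\}=Q_0\subseteq Q_1\subseteq\cdots$ with
union $\Q$, and rationals $\lambda_n$.  Given $Q_n$, let $F_n$ be the finite
substructure of the vector space $\Q^2$ with scalars $Q_n$ and vectors
$Q_n\times Q_n$.  Choose $\lambda_n$ so that
$$h_n(q,r)=q\lambda_n+r$$
is an isomorphic embedding of $F_n$ in the line $\Q$, fixing the scalars.  This
requires only that finitely many nonzero vectors have nonzero images, so it
excludes only finitely many values of $\lambda_n$.  Let $Q_{n+1}$ consist of
$h_n(Q_n\times Q_n)$, which includes $Q_n$, and the $n$th rational.

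Next, we give each rational $r$ a name $\widetilde{r}\in\Lambda$.  If
$q,r'\in Q_n$ and $q\neq 0$, then $h_n(q,r')\in Q_{n+1}\setminus Q_n$, because
$h_n$ is injective.  Give this number the name $q[e_n]+\widetilde{r'}$.  Every
rational $r$ not of this form is named $r\mathbf{1}$.  For $r\in Q_n$, the name
$\widetilde{r}$ depends only on $e_0,\ldots,e_{n-1}$.  Substituting $\lambda_n$
for $[e_n]$ and $1$ for $\mathbf{1}$ recovers $r$ from $\widetilde{r}$, so the
names are distinct.  This defines $W_e$.  We have
\begin{equation}
\label{absorb}
\text{$h_n(q,r)$ is named $q[e_n]+\widetilde{r}$, for all $q,r\in Q_n$.}
\end{equation}

The operator $\Gamma_0$ has two rules, for each $n$.
\begin{enumerate}
\item Given $P_0(e_0),\ldots,P_{n-1}(e_{n-1})$, enumerate the diagram of the
substructure of $W_e$ with scalars $Q_n$ and vectors $\widetilde{r}$, for
$r\in Q_n$.
\item Given also a fact showing that $a$ is active, where
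$a\notin\{e_0,\ldots,e_{n-1}\}$, enumerate the diagram of $F_n$, with $(q,r)$
named $q[a]+\widetilde{r}$.
\end{enumerate}
The first rule produces $D(W_e)$.  For an active $a$ outside the core, the second
produces $D(\ell(a)\oplus W_e)$.  If $a=e_k$, then the second rule applies only
for $n\leq k$.  Since $F_n\subseteq F_k$ and $h_k$ is an embedding,
(\ref{absorb}) shows that it produces part of $D(W_e)$.
\end{proof}

\subsection{Gluing named spaces}

\begin{lem}
\label{glue}
Let $C,X_0,X_1,\ldots$ be named spaces, with $\dim X_n\leq k$ for all $n$.
Suppose that each set $X_n\cap C$ is a subspace of both $X_n$ and $C$, with the
same operations, and that $X_n\cap X_{n'}\subseteq C$ for $n\neq n'$.  Let $\tau$
be a tag that occurs in none of these spaces.  Then there is a named space of
dimension $\dim C+2k$ that has $C$ and all $X_n$ as subspaces, and whose other
vectors are symbols $[\tau,w]$.  It is computed by a fixed procedure from $\tau$,
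$k$, the given presentations, and bases for the spaces $X_n\cap C$.
\end{lem}

\begin{proof}
We work in the product $C\times\Q^k\times\Q^k$.  Let
$\varepsilon_1,\ldots,\varepsilon_k$ be the standard basis of $\Q^k$.  Extend the
basis of $X_n\cap C$ to one of $X_n$ by vectors $x_1,\ldots,x_l$.  Embed $X_n$
linearly, sending $c\in X_n\cap C$ to $(c,0,0)$ and $x_p$ to
$(0,\varepsilon_p,n\varepsilon_p)$.  A vector of $X_n\setminus C$ goes to a triple
$(c,u,nu)$ with $u\neq 0$.  Such a triple determines $n$.  Therefore, the images
are pairwise disjoint outside $C$, and we can decide whether a triple lies in one
of them.  The vectors of $C$ and of the images keep their names.  Any other
vector is named $[\tau,w]$, where $w$ is its sequence of coordinates.  By the
hypotheses, distinct vectors have distinct names.
\end{proof}

We refer to this as \emph{gluing the $X_n$ over $C$, with bound $k$ and tag
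$\tau$}.

\subsection{The embedding}

\begin{thm}
\label{positive}
There is an enumeration operator $\Gamma$ that embeds $K_T$ in $\FVS$ for every
well-founded tree $T$.
\end{thm}

\begin{proof}
We attach named spaces to tests, then to copies of $A_2$, and then to copies of
$A_3$.

\bigskip
\noindent
\textbf{Tests}

\medskip
Let $Z$ be a copy of the test for $(i,m)$, whole or truncated.  Let $\sigma_j$ be
the initial segment of $v^j$ that lies in $\partial T$, and write $a_j$ for
$d^j_{\sigma_j}$.  The active elements of $Z$ outside the core are those $a_j$
that have not been deleted.  Call $j$ \emph{exceptional} if $\sigma_j$ is
$(i,m)$-critical.  In that case $v^j_i=m$.  The numbers $v^j_i$ are distinct for
distinct $j$, so \emph{at most one $j$ is exceptional}.  If $j$ is not
exceptional, then $a_j$ is present in every truncation.

Let $X_j=\ell(a_j)$ if $j$ is not exceptional and $a_j$ differs from the earlier
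non-exceptional $a_{j'}$.  Otherwise, let $X_j=0$.  Gluing these over $0$, with
bound $1$ and tag $(0,v^0_i)$, we get a plane $U(Z)$.  A test and all of its
truncations give the same plane.

For a truncated test $Z_t$, where $t=(i,m,J)$, put
$$H(Z_t)=
\begin{cases}
U(Z_t)\oplus\ell(a_j) & \text{if $j<J$ is exceptional,}\\
U(Z_t) & \text{if no $j<J$ is exceptional.}
\end{cases}$$
The sum is defined, since an exceptional $a_j$ is private to its branch.  The
space $H(Z_t)$ has dimension at most $3$, and it contains $\ell(a)$ for every
active element $a$ of $Z_t$ outside the core.

\bigskip
\noindent
\textbf{Copies of $A_2$}

\medskip
Let $s$ be the root.  The spaces $H$ for distinct components have no symbol in
common.  Gluing them over $0$, with bound $3$ and tag $(1,s)$, we get a space
$M(s)$ of dimension $6$.

\bigskip
\noindent
\textbf{Copies of $A_3$}

\medskip
We glue three times.  First, glue the planes $U(Z_{i,m})$ over $0$, with bound
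$2$ and tag $(2)$.  This gives a space $C_1$ of dimension $4$.

Second, let $X_{i,m,j}=U(Z_{i,m})\oplus\ell(a_j)$ if $j$ is exceptional in
$Z_{i,m}$, and let $X_{i,m,j}=0$ otherwise.  For each test, at most one of these
is nonzero, and it meets $C_1$ in $U(Z_{i,m})$.  Glue them over $C_1$, with bound
$3$ and tag $(3)$.  This gives a space $C_2$ of dimension $10$, which has
$H(Z_t)$ as a subspace for every truncation $Z_t$ of one of the tests $Z_{i,m}$.

Third, consider the spaces $M(s_t)$.  A vector of $M(s_t)$ outside $H(Z_t)$
involves a symbol formed from $s_t$ or from an element of one of the other
components of $A_2^t$, outside the core.  No such symbol occurs in $C_2$, or in
$M(s_{t'})$ for $t'\neq t$.  Hence $M(s_t)\cap C_2=H(Z_t)$, and
$M(s_t)\cap M(s_{t'})\subseteq C_2$.  Gluing the $M(s_t)$ over $C_2$, with bound
$6$ and tag $(4)$, we get a space $M$ of dimension $22$.

\bigskip
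\noindent
\textbf{The operator}

\medskip
All of these spaces are computed by searches for facts, and on a member of $K_T$
each search has exactly one answer.  We find $e_n$ from the $P_n$-fact, $s_t$
from the $N_t$-fact, and the elements of a component from the $L$-facts of its
root.  In a copy of $A_3$, we find the $j$th branch of $Z_{i,m}$ from the root
$s_{(i,m,j+1)}$.  We find $\sigma_j$ by waiting for a fact with symbol
$R_\sigma$, where $\sigma$ is an initial segment of $v^j$.  We look for $a_j$
only when it is known to be present.  None of this refers to $T$.

It follows that there is an enumeration operator $\Gamma_1$ that enumerates
$D(M(s)\oplus W_e)$ for each $s$ occurring as the first argument of an $L$-fact.
It consists of the pairs $(\alpha,\varphi)$ such that some run of the procedure,
taking its answers from $\alpha$, produces $\varphi$.  Similarly, there is an
enumeration operator $\Gamma_2$ that enumerates $D(M\oplus W_e)$ once an $N$-fact
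has appeared.  Let $\Gamma=\Gamma_0\cup\Gamma_1\cup\Gamma_2$.

On a copy of $A_0$, the output is $W_e$.  On a copy of $A_1$, it is
$\ell(a)\oplus W_e$, where $a$ is the unique active element outside the core.  On
a copy of $A_2$, the space $M(s)$ contains $\ell(a)$ for every active $a$ outside
the core.  By Lemma \ref{core}, the output of $\Gamma_0$ is included in that of
$\Gamma_1$, so the result is $M(s)\oplus W_e$.  On a copy of $A_3$, every active
element lies in some $A_2^t$, and every $M(s_t)$ is a subspace of $M$.  So the
result is $M\oplus W_e$.  The four dimensions are $1$, $2$, $7$, and $23$.
\end{proof}

\section{Trees with a path}

In this section, $\Phi$ is an embedding of $K_T$ in $\FVS$, not necessarily c.e.
We show that $T$ is well-founded.  We use two properties of $\Phi$.
\begin{enumerate}
\item[(M)] If $A\subseteq A'$ are in $K_T$, then $\Phi(A)$ is a subspace of
$\Phi(A')$.
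\item[(F)] If $A\in K_T$ and certain vectors of $\Phi(A)$ satisfy finitely many
linear equations, then this is \emph{witnessed} by a finite $\alpha\subseteq A$.
That is, they are vectors satisfying the same equations in $\Phi(A')$ whenever
$\alpha\subseteq A'\in K_T$.
\end{enumerate}
Property (M) is immediate from the definition of an operator.  For (F), note that
a linear equation follows from finitely many sentences of the diagram, including
those that identify its rational coefficients.

Let $n_0$ and $n_1$ be the dimensions of the images of $A_0$ and $A_1$.  By (M),
we have $n_0<n_1$.  Say that a set $\alpha$ of facts \emph{emits} $x$ if
$\Phi(\alpha)$ contains the sentence saying that $x$ is a vector.

Fix one copy of $A_3$.  A \emph{naming} is an injective function $\nu$ from its
elements to $\omega$.  For a subsystem $B$, we write $B[\nu]$ for its image under
$\nu$.  The namings form a Polish space, under pointwise convergence.  A
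\emph{condition} is a finite part of a naming.  For a finite set $\alpha$ of
facts, $\{\nu:\alpha\subseteq B[\nu]\}$ is open.

\subsection{Stable conditions}

The first step is to show that, once a finite part of the naming is fixed, late
branches of a test contribute no new dimension.

\begin{definition}
Let $B^j$ be the $j$th branch of $Z_{i,m}$.  A condition $q$ is \emph{stable for
$(i,m)$}, with index $J$ and tuple $\bar y$, if the domain of $q$ contains no
element private to $B^J$, and the following hold for every naming
$\nu\supseteq q$.
\begin{enumerate}
\item Each member of $\bar y$ lies in $\Phi(B^j[\nu])$ for some $j<J$.
\item The tuple $\bar y$ is independent in $\Phi(A_3[\nu])$.
\item $\Phi(B^J[\nu])$ is contained in the span of $\bar y$.
\end{enumerate}
A copy $A_1(e,v,d)$ \emph{fits} $q$ if some naming $\nu\supseteq q$ takes the
elements of $B^J$ to the corresponding members of $e$, $v$, and $d$.
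\end{definition}

We regard $J$ and $\bar y$ as given along with $q$.

\begin{lem}
\label{stable}
For all $(i,m)$, every condition $p$ extends to one that is stable for $(i,m)$.
\end{lem}

\begin{proof}
Consider a tuple $\bar b$ whose length is the dimension of the image of $A_3$.
By (F), the set of $\nu$ for which $\bar b$ consists of vectors of
$\Phi(A_3[\nu])$ is open, and so is the set for which it consists of dependent
vectors.  Thus, the set of $\nu$ for which $\bar b$ is a basis is $F_\sigma$.
These countably many sets cover the space of namings.  By the Baire Category
Theorem, there are $\bar b$ and $p'\supseteq p$ such that $\bar b$ is a basis of
$\Phi(A_3[\nu])$ for \emph{all} $\nu\supseteq p'$.

Let $Y(\nu)$ be the span of $\bigcup_j\Phi(B^j[\nu])$ in $\Phi(A_3[\nu])$.  Among
the namings extending $p'$, choose $\nu_0$ with $\dim Y(\nu_0)$ as large as
possible.  Choose a basis $\bar y$ of $Y(\nu_0)$ from
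$\bigcup_j\Phi(B^j[\nu_0])$.  By (F), there is a condition $q$, with
$p'\subseteq q\subseteq\nu_0$, such that for all $\nu\supseteq q$, each member of
$\bar y$ comes from the same branch as for $\nu_0$, and has the same coordinates
with respect to $\bar b$.  Then $\bar y$ is an independent tuple in $Y(\nu)$.  By
maximality, it spans $Y(\nu)$.  It remains to take $J$ sufficiently large.
\end{proof}

\subsection{Absorbing elements into the core}

The next lemma is the heart of the argument.  It says that an element $d_\sigma$
gives no new vector in a copy that fits a stable condition for which $\sigma$ is
critical.

\begin{lem}
\label{key}
Let $F\subseteq\partial T$ be finite.  For each $\sigma\in F$, suppose that
$\sigma$ is $(i_\sigma,m_\sigma)$-critical, and that $A_1(e,v,d)$ fits a
condition $q_\sigma$ that is stable for $(i_\sigma,m_\sigma)$.  Then every $x$
emitted by
$$A_0(e,v)\cup\{R_\sigma(v,d_\sigma):\sigma\in F\}$$
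is a vector of $\Phi(A_0(e,v))$.
\end{lem}

\begin{proof}
We use induction on $|F|$, for all $e,v,d$ at once.  The case $F=\emptyset$ is
trivial.  Otherwise, choose $\sigma\in F$ with $i_\sigma$ greatest.  Let $J$ and
$\bar y$ be the index and tuple of $q_\sigma$, and let
$t=(i_\sigma,m_\sigma,J)$.  Let $\nu\supseteq q_\sigma$ be a naming that takes
the $J$th branch of $Z_{i_\sigma,m_\sigma}$ to $A_1(e,v,d)$.

Suppose that $x$ is emitted as stated, but is not in $\Phi(A_0(e,v))$.  Let
$\bar w$ be a basis of $\Phi(A_0(e,v))$.  Then $\bar w,x$ are $n_0+1$ independent
vectors of $\Phi(A_1(e,v,d))$.  By stability, they lie in the span of $\bar y$.
Extend them to a basis $\bar z$ of this span.

The system $A_2^t$ contains the branches below $J$.  So $\Phi(A_2^t[\nu])$ is a
subspace of $\Phi(A_3[\nu])$ containing $\bar y$, and therefore containing
$\bar z$.  Choose finite sets of facts as follows.
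\begin{enumerate}
\item $\beta\subseteq A_2^t[\nu]$ witnesses that the members of $\bar z$ are
vectors, and that each member of $\bar y$ is a linear combination of them.
\item $\alpha_0\subseteq A_0(e,v)$ emits each member of $\bar w$.
\item $\alpha_1\subseteq A_0(e,v)\cup\{R_\tau(v,d_\tau):\tau\in F\}$ emits $x$.
\end{enumerate}
The number $d_\sigma$ does not occur in $\beta$, since the element $d^J_\sigma$
was deleted in forming $Z_t$.  Take $n$ so large that $e_n$ does not occur in
$\beta\cup\alpha_0\cup\alpha_1$, and the $n$th core element of $A_3$ is not in
the domain of any $q_\tau$, for $\tau\in F$.  Exchange the numbers $e_n$ and
$d_\sigma$.  This turns $e,d$ into $e',d'$, with $e'_n=d_\sigma$ and
$d'_\sigma=e_n$, and it turns $\nu$ into a naming $\nu'$.

We claim that $A_1(e',v,d')$ fits $q_\tau$, for every $\tau\in F$.  Since
$|\sigma|>i_\sigma\geq i_\tau$, the sequence $\sigma$ is not $i_\tau$-early.  So
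in the branch singled out by $q_\tau$, the element indexed by $\sigma$ is
private, and it is not in the domain of $q_\tau$.  Neither is the $n$th core
element.  We may therefore make the same exchange in a naming which shows that
$A_1(e,v,d)$ fits $q_\tau$.  This proves the claim, and it also shows that
$\nu'\supseteq q_\sigma$.

The fact $R_\sigma(v,d_\sigma)$ is now $R_\sigma(v,e'_n)$, which belongs to
$A_0(e',v)$.  Hence,
$$\alpha_1\subseteq A_0(e',v)\cup
\{R_\tau(v,d'_\tau):\tau\in F\setminus\{\sigma\}\}.$$
By the induction hypothesis, $x$ is in $\Phi(A_0(e',v))$.  So are the members of
$\bar w$, since $\alpha_0\subseteq A_0(e',v)$.  This space has dimension $n_0$,
so $\bar w,x$ are dependent in $\Phi(A_3[\nu'])$.

On the other hand, neither of the exchanged numbers occurs in $\beta$, so
$\beta\subseteq A_3[\nu']$.  Thus, in $\Phi(A_3[\nu'])$, the span of $\bar z$
contains $\bar y$.  The tuple $\bar y$ is still independent, because
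$\nu'\supseteq q_\sigma$, and it has the same length as $\bar z$.  It follows
that $\bar z$ is independent.  Since $\bar z$ includes $\bar w,x$, we have a
contradiction.
\end{proof}

\subsection{Fitting many conditions}

\begin{lem}
\label{fit}
For every $f\in\omega^\omega$, there is a copy $A_1(e,v,d)$ such that whenever
$m<f(i)$, it fits some condition that is stable for $(i,m)$.
\end{lem}

\begin{proof}
We define $e,v,d$ in stages.  At each point, finitely many numbers have been
declared \emph{used}, including all values defined so far.  At the start of stage
$i$, we have defined finitely many $e_n$, exactly those $v_k$ with $k<i$, and
exactly those $d_\sigma$ with $\sigma$ $i$-early.

At stage $i$, consider each $m<f(i)$ in turn.  Form a condition $p$ that assigns
the values defined so far to the corresponding core elements and shared elements
of $Z_{i,m}$, and assigns every other used number to some element of $A_3$
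outside $Z_{i,m}$.  By Lemma \ref{stable}, extend $p$ to a condition $q_{i,m}$
that is stable for $(i,m)$.  If the $n$th core element is in the domain of
$q_{i,m}$, let $e_n$ be its value.  Declare all values of $q_{i,m}$ used.  Note
that a newly defined $e_n$ was not used before, since every used number was in
the range of $p$.

To finish the stage, choose distinct unused numbers for $v_i$, for $e_i$ if it is
still undefined, and for those $d_\sigma$ with $\sigma$ $(i+1)$-early but not
$i$-early.  Choose one more unused number as a \emph{spare}.  Declare all of
these used.

In the end, $e,v,d$ are fully defined, and their values are distinct.  Fix
$m<f(i)$, and let $J$ be the index of $q_{i,m}$.  On the elements of the $J$th
branch that lie in its domain, $q_{i,m}$ agrees with $e,v,d$.  The values for the
other elements of this branch were defined later, so they are outside the range
of $q_{i,m}$.  Thus, $q_{i,m}$ extends injectively to take the $J$th branch to
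$A_1(e,v,d)$.  The spares chosen after stage $i$ serve to name the remaining
elements of $A_3$.
\end{proof}

\begin{thm}
\label{negative}
If $T$ has a path, then no operator embeds $K_T$ in $\FVS$.
\end{thm}

\begin{proof}
Suppose that $f$ is a path and $\Phi$ is an embedding.  Take $A_1(e,v,d)$ as in
Lemma \ref{fit}.  By Lemma \ref{tree}, each $\sigma\in\partial T$ is
$(i,m)$-critical for some pair with $m<f(i)$.  So Lemma \ref{key} applies to
every finite $F\subseteq\partial T$.  Each vector of $\Phi(A_1(e,v,d))$ is
emitted by finitely many facts, and hence lies in $\Phi(A_0(e,v))$.  This
contradicts $n_0<n_1$.
\end{proof}

\section{The classes below $\FVS$}

Combining Lemma \ref{coding}, Proposition \ref{turing}, and Theorems
\ref{positive} and \ref{negative}, we obtain the main result.

\begin{thm}
\label{main}
There is a procedure that computes, from a tree $T$, four pairwise non-isomorphic
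structures with universe $\omega$, in a fixed finite relational language.  The
class $\widehat{K}_T$ of their copies satisfies
$\widehat{K}_T\leq_{tc}\FVS$, and the following are equivalent:
\begin{enumerate}
\item $T$ is well-founded.
\item $\widehat{K}_T\leq_c\FVS$.
\item $\widehat{K}_T$ is computably embedded in $\FVS$ relative to some oracle.
\end{enumerate}
Moreover, a single enumeration operator serves for all well-founded $T$.
\end{thm}

Call a quadruple of structures for this language \emph{embeddable} if the
structures are pairwise non-isomorphic and the class $K$ of their copies
satisfies $K\leq_c\FVS$.

\begin{cor}
\label{complete}
The set of indices for embeddable quadruples of computable structures is
$m$-complete $\Pi^1_1$.  The set of embeddable quadruples of structures with
universe $\omega$ is $\mathbf{\Pi}^1_1$-complete.  In both cases, hardness holds
within the quadruples that are pairwise non-isomorphic and whose class is Turing
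computably embedded in $\FVS$.
\end{cor}

\begin{proof}
Hardness follows from Theorem \ref{main}.  For the upper bound, note that being
pairwise non-isomorphic is $\Pi^1_1$.  Given this, a quadruple
$(\mathcal{A}_k)_{k<4}$ is embeddable iff there are an index for an enumeration
operator $\Phi$ and distinct numbers $(n_k)_{k<4}$ such that for all $k$ and all
injective renamings of $\mathcal{A}_k$, the output of $\Phi$ is the diagram of a
$\Q$-vector space of dimension $n_k$.  The only function quantifier is the
universal one, over renamings.
\end{proof}

We can now say in what sense Problem 3 of \cite{CCKM} has a negative answer.

\begin{cor}
\label{nochar}
There is no Borel relation $\Theta$ such that, for all quadruples
$\overline{\mathcal{A}}$ of pairwise non-isomorphic structures with universe
$\omega$,
$$\overline{\mathcal{A}}\text{ is embeddable}\quad\text{iff}\quad
(\exists X\subseteq\omega)\ \Theta(\overline{\mathcal{A}},X).$$
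The same is true for embeddability relative to some oracle.
\end{cor}

\begin{proof}
Otherwise, by Theorem \ref{main}, the set of well-founded trees would be
$\mathbf{\Sigma}^1_1$.
\end{proof}

The parameter $X$ may code a sequence of $\Sigma_\alpha$ formulas, computable or
not, for any fixed countable ordinal $\alpha$.  The relation $\Theta$ may impose
any Borel requirement on the way these formulas are interpreted in the
structures.  The characterizations by $\Sigma_1$ sentences in \cite{CCKM} have
this form, and Corollary \ref{nochar} excludes every analogue of them for $\FVS$.

Allowing the space of infinite dimension does not help.

\begin{cor}
Corollaries \ref{complete} and \ref{nochar} hold with $\VS$ in place of $\FVS$,
for quintuples in place of quadruples.
\end{cor}

\begin{proof}
Let $s$ be the root of $A_2^{(0,0,0)}$ in $A_3$.  Form $A_4$ by adding to $A_3$
the fact $N(s)$, where $N$ is a new unary symbol.  Let $K_T^+$ consist of $K_T$
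and the copies of $A_4$.  Proposition \ref{turing} extends to $K_T^+$, with one
more basis vector for the new fact.

If $T$ is well-founded, extend $\Gamma$ so that on seeing $N(s)$ it also
enumerates the diagram of $M\oplus\ell(s)\oplus W_e$.  This has dimension $24$,
so we get a computable embedding of $K_T^+$ in $\FVS\subseteq\VS$.  Conversely,
let $\Phi$ be any embedding of $K_T^+$ in $\VS$.  Then $\Phi(A_3)$ is a subspace
of $\Phi(A_4)$ not isomorphic to it, so it has finite dimension.  Each of
$A_0,A_1,A_2$ has a copy inside $A_3$.  Therefore, $\Phi$ embeds $K_T$ in $\FVS$,
and $T$ is well-founded by Theorem \ref{negative}.  The upper bound is as before,
with one of the dimensions allowed to be infinite.
\end{proof}

\section{Problems}

We close with three questions that our construction does not settle.  A class
with one isomorphism type is always below $\FVS$, and for four types the property
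is as complicated as it can be.  The proof in Section 4 uses all four structures.

\begin{prob}
Is $K\leq_c\FVS$ already $\Pi^1_1$-complete for classes with two, or three,
isomorphism types?
\end{prob}

The existence of an embedding relative to some oracle is a $\mathbf{\Sigma}^1_2$
property of quadruples of pairwise non-isomorphic structures.  Theorem \ref{main}
shows that it is $\mathbf{\Pi}^1_1$-hard.  The results of \cite{Ma} and \cite{TV}
suggest that it may be harder.

\begin{prob}
Is embeddability in $\FVS$ relative to some oracle $\mathbf{\Sigma}^1_2$-complete?
\end{prob}

Our embedding depends on the fact that a plane contains infinitely many lines.
Nothing of the kind is available in the class $\ZS$ of models of
$\mathrm{Th}(\mathbb{Z},S)$, which was studied in \cite{CKM}.

\begin{prob}
What is the complexity of the property $K\leq_c\ZS$?
\end{prob}

\begin{thebibliography}{99}

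\bibitem{BFRSV} N.\ Bazhenov, E.\ Fokina, D.\ Rossegger, A.\ Soskova, and S.\
Vatev, ``A Lopez-Escobar theorem for continuous domains'', arXiv:2301.09940.

\bibitem{BGV} N.\ Bazhenov, H.\ Ganchev, and S.\ Vatev, ``Computable embeddings
for pairs of linear orders'', \emph{Algebra and Logic} 60 (2021), 163--187.

\bibitem{CCKM} W.\ Calvert, D.\ Cummins, J.\ F.\ Knight, and S.\ Miller,
``Comparing classes of finite structures'', \emph{Algebra and Logic} 43 (2004),
374--392; arXiv:0803.3291.

\bibitem{CKM} J.\ Chisholm, J.\ F.\ Knight, and S.\ Miller, ``Computable
embeddings and strongly minimal theories'', \emph{J.\ Symbolic Logic} 72 (2007),
1031--1040.

\bibitem{DKLLMT} R.\ Downey, A.\ Kach, S.\ Lempp, A.\ Lewis-Pye, A.\ Montalb\'an,
and D.\ Turetsky, ``The complexity of computable categoricity'', \emph{Advances
in Mathematics} 268 (2015), 423--466.

\bibitem{FS} H.\ Friedman and L.\ Stanley, ``A Borel reducibility theory for
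classes of countable structures'', \emph{J.\ Symbolic Logic} 54 (1989), 894--914.

\bibitem{HT} M.\ Harrison-Trainor and L.\ Tan, ``Characterizing relative
decidability in terms of model completeness'', arXiv:2604.17039.

\bibitem{Ka} I.\ Sh.\ Kalimullin, ``Computable embeddings of classes of
structures under enumeration and Turing operators'', \emph{Lobachevskii J.\
Math.} 39 (2018), 84--88.

\bibitem{Ke} A.\ S.\ Kechris, \emph{Classical Descriptive Set Theory}, Springer,
1995.

\bibitem{KMV} J.\ F.\ Knight, S.\ Miller, and M.\ Vanden Boom, ``Turing
computable embeddings'', \emph{J.\ Symbolic Logic} 72 (2007), 901--918.

\bibitem{Ma} A.\ Marcone, ``Bqo is $\Pi^1_2$-complete'', arXiv:math/9405207.

\bibitem{Ro} H.\ Rogers, \emph{Theory of Recursive Functions and Effective
Computability}, McGraw-Hill, 1967.

\bibitem{TV} S.\ Todor\v{c}evi\'c and Z.\ Vidny\'anszky, ``A complexity problem
for Borel graphs'', arXiv:1710.05079.

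\end{thebibliography}

\end{document}
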